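\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{On the $T$-counts of single-qubit unitaries and rotations}
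\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for small $\eps$, every single-qubit unitary can be implemented to diamond-norm error $\eps$ by an adaptive Clifford$+T$ circuit using at most $0.557\log_2(1/\eps)$ $T$ gates on average. The constant drops to $0.418$ for almost all unitaries, and to $0.279$ for almost all $z$-rotations. These bounds are unconditional, need no catalysts, and are optimal up to a factor of $\sqrt2+o(1)$. We determine the optimal constants exactly for post-selected circuits, and for circuits with sublogarithmically many measurements; in the latter case they are $1$, $3/4$ and $1/2$. The proofs compare the $T$-count with a height over $\Z[\sqrt2]$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $U\in\SU(2)$, let $\eps>0$ be small, and write $L:=\log_2(1/\eps)$. On a fault-tolerant quantum computer, $U$ has to be approximated using Clifford gates, which are cheap, and the gate $T=\mathrm{diag}(1,e^{i\pi/4})$, which is expensive. The Solovay--Kitaev theorem \cite{DN} reaches precision $\eps$ with $O(L^4)$ gates. For single-qubit circuits, a counting argument shows that most targets need $3L-O(1)$ $T$ gates, while $(3+o(1))L$ suffice for most targets and $(6+o(1))L$ for all \cite{PS}. For the rotations $e^{i\theta Z}$, the algorithm of Ross--Selinger \cite{RS} typically uses about $3L$, subject to a number-theoretic hypothesis.

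There are two ways around the counting bound. Campbell \cite{Cam} and Hastings \cite{Has} observed that choosing the circuit at random squares the error, which halves the constants above; see also \cite{MSA}. Separately, one can use ancillas and measurements \cite{DS,WK,PaS,BRS}. Kliuchnikov--Lauter--Minko--Paetznick--Petit \cite{KLMPP} combined both ideas in their `mixed fallback' protocol, whose cost for a typical rotation is $\frac12L+O(1)$ heuristically and about $0.53L$ in experiments. For general unitaries, the recent preprint \cite{RUS} reports about $1.57L$ using measurements, a figure which mixing should halve. All these methods fit into the following model.

\begin{definition}[Protocols]\label{def:protocol}
A \emph{protocol} maps one qubit to one qubit. It may add ancillas in the state $\ket0$, apply Clifford and $T$ gates, measure qubits in the computational basis, discard qubits, and toss biased coins. Each step may depend on earlier outcomes, and the protocol must halt almost surely. Its \emph{cost} is the expected number of $T$ gates on the maximally mixed input.
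\begin{itemize}
\item $\mT(U,\eps)$ is the infimal cost of a protocol whose channel is within diamond distance $\eps$ of $\rho\mapsto U\rho U^\dagger$.
\item $\mT_m(U,\eps)$ is the same infimum, over protocols making at most $m$ measurements on average.
\item $\mT_{\post}(U,\eps)$ is the same infimum when the protocol may reject some of its runs. The accepted runs define a completely positive map, which we divide by the acceptance probability on the maximally mixed input, and the cost is conditioned on acceptance.
\end{itemize}
\end{definition}

Clearly $\mT_{\post}\le\mT\le\mT_m$. Beverland--Campbell--Howard--Kliuchnikov \cite{BCHK} asked how many non-Clifford resources are needed when all stabilizer operations are free, and proved that
\begin{equation}\label{eq:bchk}
\sup_U\mT(U,\eps)\ge\tfrac17L-\tfrac43;
\end{equation}
the best upper bound available to them was $(2+o(1))L$, for diagonal $U$. We improve both sides, in the worst case and for typical targets.

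To say what `typical' means, put $\mB_4:=\{I,iX,iY,iZ\}$ and $\mB_2:=\{I,iZ\}$. Let $\HH_d$ and $\Lambda_d$ be the spans of $\mB_d$ over $\R$ and over $\Z[\sqrt2]$, with the norm $|\cdot|$ for which $\mB_d$ is orthonormal. The unit sphere of $\HH_4$ is $\SU(2)$, and that of $\HH_2$ consists of the rotations $e^{i\theta Z}$. We write $x\mapsto x^\bullet$ for the conjugation $\sqrt2\mapsto-\sqrt2$, and $x^\perp$ for the component of $x$ orthogonal to $U$. The \emph{height} of $x$ is $h(x):=|x|\,|x^\bullet|$.

\begin{definition}[Generic targets]\label{def:generic}
Let $d\in\{2,4\}$. A unit vector $U\in\HH_d$ is \emph{$d$-generic} iff for every $\eta>0$ and all nonzero $x\in\Lambda_d$, one has
\[
|x^\perp|\gg_{U,\eta}|x|\,h(x)^{-\frac d{d-1}-\eta}.
\]
\end{definition}

Almost all unitaries are $4$-generic, and almost all rotations are $2$-generic (Lemma~\ref{lem:generic}). Our results involve the constant
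\[
c:=\frac1{2\log_2(1+\sqrt2)}=0.3932\ldots,
\]
and each of them holds in two settings:
\begin{itemize}
\item[$(i)$.] $\kappa:=1$, and $\mT(\eps):=\sup_U\mT(U,\eps)$;
\item[$(ii)$.] $\kappa:=1-\frac1d$, and $\mT(\eps):=\mT(U,\eps)$ for a fixed $d$-generic $U$.
\end{itemize}
We define $\mT_{\post}(\eps)$ and $\mT_m(\eps)$ in the same way.

\begin{theorem}[Synthesis with arbitrary measurements]\label{thm:main}
In either setting, as $\eps\to0$,
\[
(\kappa c-o(1))L\le\mT(\eps)\le(\sqrt2\,\kappa c+o(1))L.
\]
\end{theorem}

The ratio between the worst-case upper and lower bounds thus falls from $14$ in \cite{BCHK} to $\sqrt2$, and the upper bound now covers all of $\SU(2)$. By Roth's theorem, the result also applies to explicit gates, such as those in the quantum Fourier transform.

\begin{corollary}[Rational angles]\label{cor:rational}
Let $\varphi$ be a rational multiple of $\pi$ with $\varphi\notin\frac\pi4\Z$. For $\eps$ small enough in terms of $\varphi$, the gate $\mathrm{diag}(1,e^{i\varphi})$ has optimal cost between $0.196L$ and $0.279L$.
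\end{corollary}

We do not know how to remove the factor $\sqrt2$ from Theorem~\ref{thm:main}. For the other two quantities in Definition~\ref{def:protocol}, we obtain asymptotic formulae.

\begin{theorem}[Synthesis with post-selection]\label{thm:post}
In either setting, $\mT_{\post}(\eps)=(\kappa c+o(1))L$.
\end{theorem}

\begin{theorem}[Synthesis with few measurements]\label{thm:few}
Let $m=m(\eps)$ satisfy $\sqrt L(\log L)^2\le m=o(L)$. In either setting, $\mT_m(\eps)=(\kappa+o(1))L$.
\end{theorem}

In particular, the constant $\frac12$ predicted in \cite{KLMPP} is attained unconditionally (by different circuits), and it can only be beaten using $\gg L$ measurements. The coefficients of $L$, rounded to four places, are as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & worst case & typical unitary & typical rotation\\\hline
$\mT_m$, exact & $1$ & $3/4$ & $1/2$\\
$\mT$, upper bound & $0.5561$ & $0.4171$ & $0.2780$\\
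$\mT$, lower bound; $\mT_{\post}$, exact & $0.3932$ & $0.2949$ & $0.1966$
\end{tabular}
\end{center}

The saving in Theorem~\ref{thm:main} comes from the `ladder' of Duclos-Cianci--Svore \cite{DS}, a random walk which produces the amplitudes $\tan^n(\pi/8)$. Wiebe--Kliuchnikov \cite{WK} found numerically that rotations by special small angles $\theta$ of this kind cost about $1.11\log_2(1/\theta)$, which agrees with $2\sqrt2\,c=1.112\ldots$. In their work this rate applies to the exponent of a floating-point angle, and the mantissa is synthesized by other means. Our main new step obtains the same rate for an arbitrary string of digits.

\begin{remark}
Our model has no free catalyst states. With catalysts one can lower the cost of rotations \cite{Cat,Gro}; in particular, \cite{Cat} roughly halves the empirical cost of mixed fallback. The preprints \cite{Cat,Opt} also contain lower bounds for adaptive synthesis, whose constants we have not compared with ours. By Theorem~\ref{thm:post}, no lower bound which remains valid under post-selection can have a larger constant than $\kappa c$.
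\end{remark}

\begin{remark}
In our protocols the outcome probabilities do not depend on the input, so the upper bounds hold for every input state. The secondary term is $O(\sqrt L\log L)$ in setting $(i)$. We have not optimized it, and make no claim about practical values of $\eps$.
\end{remark}

\section{Overview}

This section sketches the argument, suppressing terms of size $o(L)$.

\subsection{Reduction to lattice points}
Every nonzero $x\in\Lambda_d$ is a multiple of a unitary. The points of height at most $R$ give about $R^d$ directions on a sphere of dimension $d-1$. So a generic $U$ is surrounded, at distance $\delta$, by directions of height $\delta^{-(1-1/d)}$, and height $\delta^{-1}$ is enough for every $U$. Mixing lets us take $\delta\approx\sqrt\eps$. It remains to implement $x/|x|$ when
\[
\log_2h(x)\approx\tfrac12\kappa L,
\]
and our three theorems come down to the price of one bit of height.

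\subsection{Paying for the height}
Let $\tau:=\sqrt2-1$. After scaling by a unit, a point of height $\tau^{-n}$ has an expansion in base $\tau$ with about $n$ digits. We arrange these in a square of side $a\approx\sqrt n$:
\begin{equation}\label{eq:square}
x\approx\sum_{i,j\le a}\tau^i\cdot\tau^{aj}\cdot D_{ij}.
\end{equation}
We treat \eqref{eq:square} as a linear combination of unitaries \cite{CW}, storing $i$ and $j$ in two registers with one qubit for each value. The digit table is then a pattern of controlled-$Z$ gates between the registers, which costs nothing. (Square-root savings from Clifford table look-ups go back to Low--Kliuchnikov--Schaeffer \cite{LKS}; see also \cite{GKW}.) All the weights are placed in the initial states of the registers, and a large multiple of the identity is split off so that the final projection almost always succeeds.

The whole cost therefore lies in preparing a state with amplitudes $1,\tau^a,\tau^{2a},\ldots,\tau^n$, which does not depend on the target. One $T$ gate multiplies any chosen set of amplitudes by $\tau^{\pm1}$, and the exponent has mean $1/\sqrt2$. Hence $\sqrt2\,n$ gates suffice, or $n$ gates with post-selection. When measurements are scarce, we replace $\tau^a$ with a number having a large power of $\sqrt2$ in its denominator, and use a $\sqrt2$-adic expansion. This costs two $T$ gates per bit of height.

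\subsection{The converse bounds}
A run with $t$ $T$ gates applies a matrix whose entries are weight enumerators of affine spaces over $\F_2$, twisted by quadratic phases and evaluated at $\tau$. We bound these in both real embeddings and at the prime $\sqrt2$. The dimensions of the affine spaces cancel out, and the height is $O(\tau^{-t})$ however many ancillas and measurements were used.

\subsection{Structure of paper}
Section~\ref{sec:prelim} collects notation and the Diophantine input. We then prove:
\begin{itemize}
\item the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:post} in Section~\ref{sec:upper};
\item the corresponding lower bounds, and Corollary~\ref{cor:rational}, in Section~\ref{sec:lower};
\item Theorem~\ref{thm:few} in Section~\ref{sec:few}.
\end{itemize}

\section{Preliminaries and Diophantine approximation}\label{sec:prelim}

\subsection{Notation and standard facts}
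The symbols $O,\ll,\asymp$ have their usual meanings, and $o(1)$ refers to $\eps\to0$ or $\delta\to0$. In setting $(ii)$ they may depend on $U$. We put
\[
\tau:=\sqrt2-1=\tan(\pi/8),\qquad\omega:=e^{i\pi/4},\qquad\Lambda:=\Lambda_4.
\]
We extend $\bullet$ to the automorphism $\omega\mapsto-\omega$ of $\Q(\omega)$, which fixes $i$ and commutes with complex conjugation, and apply it to matrices entrywise. Note that $\tau$ is a unit with $\tau^\bullet=-1/\tau$, so that $h(\tau x)=h(x)$, and that
\begin{equation}\label{eq:norm}
|uu^\bullet|\ge1\qquad\text{for all nonzero }u\in\Z[\sqrt2].
\end{equation}
On $2\times2$ complex matrices we use $\langle A,B\rangle:=\frac12\tr(A^\dagger B)$ and $|A|^2:=\langle A,A\rangle$, for which $\mB_4$ is an orthonormal basis. For $x\in\HH_4$ we have $x^\dagger x=|x|^2I$, so $|\cdot|$ and $h$ are multiplicative. We identify scalars with multiples of $I$, and ignore global phases of gates and states.

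We use three standard facts.
\begin{itemize}
\item[(F1)] Every element of $\SU(2)$ is within $\eta\in(0,\frac12)$, in operator norm and up to phase, of a word of length $O(\log^4(1/\eta))$ in the Hadamard and $T$ gates \cite{DN}.
\item[(F2)] The Toffoli gate is an exact Clifford$+T$ circuit \cite[Section 4.3]{NC}. Hence a Boolean circuit of size $s$ can be evaluated coherently, and its workspace erased, with $O(s)$ $T$ gates.
\item[(F3)] A Clifford circuit with post-selected measurements maps a stabilizer state to a multiple of $\sum_{x\in V}f(x)\ket x$, where $V$ is an affine space over $\F_2$ and $f=i^{\ell}(-1)^q$, with $\ell$ linear (valued in $\{0,1\}$) and $q$ of degree at most two \cite{DD}.
\end{itemize}

\subsection{Approximation over $\Z[\sqrt2]$}
As in \cite{RS}, we work in both real embeddings, viewing $\Lambda_d$ as the lattice $\{(x,x^\bullet)\}$ in $\HH_d\times\HH_d\cong\R^{2d}$.

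\begin{lemma}[Supply of generic targets]\label{lem:generic}
Almost every unit vector in $\HH_d$ is $d$-generic. If $\tan\theta$ is algebraic and not in $\Q(\sqrt2)$, then $e^{i\theta Z}$ is $2$-generic.
\end{lemma}

\begin{proof}
If $h(x)\le R$, then after scaling by a power of $\tau$ we have $|x|,|x^\bullet|\ll\sqrt R$. So these points span $O(R^d)$ lines. The unit vectors within $R^{-d/(d-1)-\eta}$ of such a line form a set of measure $O(R^{-\eta})$, and the first claim follows from the Borel--Cantelli lemma along $R=2^j$.

For the second, Roth's theorem over $\Q(\sqrt2)$ \cite[Theorem 6.2.3]{BGu} gives
\[
|\tan\theta-v/u|\gg_{\theta,\eta}\big(\max(|u|,|v|)\max(|u^\bullet|,|v^\bullet|)\big)^{-2-\eta}
\]
for $u,v\in\Z[\sqrt2]$ with $u\ne0$. For $x=u+v\,iZ$ we have $|x^\perp|=|u\sin\theta-v\cos\theta|$. This is $\gg|x|$ if $|u|/|x|$ is small enough in terms of $\theta$, and $\gg|x|h(x)^{-2-\eta}$ otherwise.
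\end{proof}

\begin{lemma}[Close points have large height]\label{lem:large-height}
Let $0<\delta\le\frac14$, and let $x\in\Lambda$ be nonzero with $|x^\perp|\le\delta|x|$.
\begin{itemize}
\item[$(i)$.] If $U=e^{i\theta Z}$ with $\sin\theta=2\delta$, then $h(x)\ge1/(3\delta)$.
\item[$(ii)$.] If $U$ is $d$-generic, then $h(x)\ge\delta^{-(1-1/d)+o(1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $(i)$, let $v:=\langle iZ,x\rangle$. If $v=0$, then $|\langle U,x\rangle|\le|x||\cos\theta|$ and so $|x^\perp|\ge2\delta|x|$, which is false. Also $|v|\le|x|\sin\theta+|x^\perp|\le3\delta|x|$. By \eqref{eq:norm}, $1\le|vv^\bullet|\le3\delta h(x)$.

For $d=4$, part $(ii)$ restates Definition~\ref{def:generic}. For $d=2$, apply that definition to the projection $x'\in\Lambda_2$ of $x$, which has $|x'|\ge|x|/2$, $|x'^\perp|\le2\delta|x'|$ and $h(x')\le h(x)$.
\end{proof}

Given a unit vector $U\in\HH_d$ and $0<\delta<1$, we call $R\ge1$ \emph{admissible} for $(U,\delta)$ if the convex body
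\[
B(R):=\{(y,y')\in\HH_d\times\HH_d:\ |\langle U,y\rangle|\le1,\ |y^\perp|\le\delta,\ |y'|\le R\}
\]
contains $2d$ linearly independent points $(x,x^\bullet)$ with $x\in\Lambda_d$.

\begin{lemma}[Admissible heights]\label{lem:admissible}
The value $R=6/\delta$ is always admissible. If $U$ is $d$-generic, then some $R=\delta^{-(1-1/d)+o(1)}$ is admissible.
\end{lemma}

\begin{proof}
For the first claim, choose $r$ with $\tau\delta<\tau^r\le\delta$, and take the points $\tau^re$ and $\tau^{r+1}e$ for $e\in\mB_d$.

For the second, put $R_0:=\delta^{-(1-1/d)}$, so that $B(R_0)$ has volume $\asymp1$. Let $\mu_1\le\cdots\le\mu_{2d}$ be its successive minima. There is a nonzero $x\in\Lambda_d$ with $|x|\le2\mu_1$, $|x^\perp|\le\mu_1\delta$ and $|x^\bullet|\le\mu_1R_0$. With $s:=\frac d{d-1}+\eta>1$, Definition~\ref{def:generic} gives
\[
\mu_1\delta\gg|x|^{1-s}|x^\bullet|^{-s}\gg\mu_1^{1-2s}\,\delta R_0^{-\eta}.
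\]
As $\eta$ is arbitrary, $\mu_1\ge\delta^{o(1)}$. Minkowski's second theorem gives $\mu_1\cdots\mu_{2d}\asymp1$, whence $\mu_{2d}=\delta^{o(1)}$. Now multiply $2d$ independent lattice points of $\mu_{2d}B(R_0)$ by the power of $\tau$ lying in $(\tau/\mu_{2d},1/\mu_{2d}]$. They stay independent, and land in $B(3\mu_{2d}^2R_0)$.
\end{proof}

We also need a quantitative form of the familiar expansion in a Pisot base.

\begin{lemma}[Digits]\label{lem:digits}
Let $k\ge1$ and $u\in\Z[\sqrt2]$, with $|u|\le1$ and $|u^\bullet|\le\tau^{-k}/10$. Then $u=\sum_{l=0}^{k-1}d_l\tau^l$ for some $d_l\in\{0,\pm1\}$.
\end{lemma}

\begin{proof}
Put $u_0:=u$, let $d_l$ be the integer nearest to $u_l$, and let $u_{l+1}:=(u_l-d_l)/\tau\in\Z[\sqrt2]$. Then $|u_l|\le1/(2\tau)<1.21$ for all $l$, so $|d_l|\le1$. Moreover $|u_{l+1}^\bullet|\le\tau(|u_l^\bullet|+1)$, and therefore
\[
|u_k^\bullet|\le\frac1{10}+\frac\tau{1-\tau}<0.81.
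\]
Since $1.21\cdot0.81<1$, \eqref{eq:norm} forces $u_k=0$.
\end{proof}

\subsection{Mixing}
The next lemma is the observation of Campbell \cite{Cam} and Hastings \cite{Has}, in a form suited to lattice points.

\begin{lemma}[Mixing]\label{lem:mixing}
Let $x_1,\ldots,x_J\in\HH_4$ satisfy $r_j:=\langle U,x_j\rangle>0$ and $|x_j^\perp|\le\delta r_j$, and suppose that some convex combination $\sum_jc_jx_j$ lies in $\R U$. Then a mixture of the unitaries $x_j/|x_j|$ is within diamond distance $2\delta^2$ of $U$.
\end{lemma}

\begin{proof}
Since $\sum_jc_jx_j^\perp=0$, the cross terms cancel in
\[
\sum_j\frac{c_j}{r_j}\,x_j\rho x_j^\dagger=\Big(\sum_jc_jr_j\Big)U\rho U^\dagger+\sum_j\frac{c_j}{r_j}\,x_j^\perp\rho\,(x_j^\perp)^\dagger.
\]
Divide by $\sum_jc_j|x_j|^2/r_j$. The left-hand side becomes a mixture of the required form. The right-hand side becomes a mixture of unitaries in which $U$ has weight at least $1-\delta^2$.
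\end{proof}

\section{Synthesis with arbitrary measurements}\label{sec:upper}

In this section we establish the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:post}. We start from the resource states, build the circuit for \eqref{eq:square} in Proposition~\ref{prop:circuit}, and bring in the target $U$ last.

Let $n$ be a large integer, and set
\[
a:=\lceil\sqrt{n+3}\,\rceil,\qquad g:=\lceil10\log_2n\rceil,\qquad\Gamma:=2^g-2,\qquad K:=\Gamma^4/4\in\Z.
\]
We call a procedure \emph{cheap} if it uses $O(\sqrt n\log n)$ $T$ gates and measurements. We call it \emph{reliable} if it succeeds with probability $1-O(n^{-9})$, and its outcomes show whether it has succeeded.

On a register of $N$ qubits, let $\ket\emptyset$ be the all-zero state, and $\ket u$ the basis state with a single $1$, in position $u$. The \emph{state with weights} $\alpha_1,\ldots,\alpha_N\in[-1,1]$ is the normalization of
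\begin{equation}\label{eq:weights}
\ket\emptyset+\Gamma^{-1}\sum_{u=1}^N\alpha_u\ket u.
\end{equation}

Our first gadget is a variant of the gearbox circuit of \cite{WK}.

\begin{lemma}[Weak bit flip]\label{lem:flip}
There is a procedure on one qubit, using $O(g)$ $T$ gates and measurements, all of whose Kraus operators are real, and which has a `good' outcome with Kraus operator $2^{-g}(\Gamma I+X)$.
\end{lemma}

\begin{proof}
Prepare $g$ ancillas in the uniform superposition of the strings $z\in\{0,1\}^g$. Using (F2), measure whether $z=0^g$, and then apply $X$ to the given qubit controlled on $z=1^g$. Finally, measure the ancillas in the $X$ basis. The good outcome is `$z\ne0^g$' followed by $g$ plus signs. To its Kraus operator, one string contributes $2^{-g}X$, and $\Gamma$ strings contribute $2^{-g}I$.
\end{proof}

\begin{lemma}[Geometric weights]\label{lem:ladder}
Let $N\ll\sqrt n$, and let $0\le w_1,\ldots,w_N\le W\ll n$ be integers. The state with weights $\tau^{w_u}$ can be prepared reliably, using at most $\sqrt2\,W+O(\sqrt n\log n)$ $T$ gates, with the same bound on the number of measurements. With post-selection, $W+O(\sqrt n\log n)$ $T$ gates suffice.
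\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:flip} to each qubit of $\ket\emptyset$, and use (F2) to measure whether the Hamming weight exceeds $1$. This is cheap. With probability at least $(\Gamma/2^g)^{2N}=1-O(n^{-9})$, all outcomes are good and the weight is at most $1$. We then hold the state with all weights equal to $1$.

A \emph{step} on a set $S\subset\{1,\ldots,N\}$ is the following operation. With one $T$ gate, prepare an ancilla in the state $\cos\frac\pi8\ket0+\sin\frac\pi8\ket1$. Apply a CNOT to it from each qubit in $S$, and measure it. Outcome $0$ multiplies the amplitude of $\ket u$ by $\sin\frac\pi8$ for $u\in S$, and all other amplitudes by $\cos\frac\pi8$; outcome $1$ does the reverse. Thus the weights indexed by $S$ are multiplied by $\tau$ or by $\tau^{-1}$, respectively.

Let $P_s$ be the number of outcomes $0$ minus the number of outcomes $1$ in the first $s$ steps. We perform step $s+1$ on the set
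\[
S=\{u:\ w_u>\max(P_0,\ldots,P_s)\},
\]
and stop as soon as $P_s=W$. Between the first visits of the walk to $l$ and to $l+1$, the set is $\{u:w_u>l\}$, and the net effect is to multiply its weights by $\tau$. So when we stop, the weights are $\tau^{w_u}$. With post-selection, we accept only if the first $W$ outcomes are $0$.

Without post-selection, we give up after $s_0:=\lceil\sqrt2\,W+\sqrt n\log n\rceil$ steps. The Kraus operators of the steps are diagonal, and $\ket\emptyset$ initially has squared amplitude $1-O(n^{-9})$. It therefore suffices to bound the failure probability when the register is in the state $\ket\emptyset$. In that case the increments of $P_s$ are independent, with mean $\cos^2\frac\pi8-\sin^2\frac\pi8=1/\sqrt2$. By Hoeffding's inequality, the walk misses $W$ with probability at most
\[
\exp\Big(-\frac{(s_0/\sqrt2-W)^2}{2s_0}\Big)\le\exp\Big(-\frac{n\log^2n}{4s_0}\Big)\ll n^{-9}.\qedhere
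\]
\end{proof}

For $\xi\in[-1,1]$, let $\Psi_\xi$ be the state on $2(a+1)$ qubits whose weights are $1,\xi,\ldots,\xi^a$, each taken twice. We say that $D\in\HH_4$ has a \emph{$\xi$-expansion} if
\begin{equation}\label{eq:expansion}
D=\sum_{i=0}^{a-1}\sum_{j=0}^a\sum_{e\in\mB_4}d_{i,j,e}\,\tau^i\xi^j\,e\qquad\text{for some }d_{i,j,e}\in\{0,\pm1\}.
\end{equation}

\begin{proposition}[The two-register circuit]\label{prop:circuit}
Suppose that $D$ has a $\xi$-expansion and $|D|\le\frac12$. Given one copy of $\Psi_\xi$, there is a cheap and reliable procedure which applies $(K+D)/|K+D|$ to a data qubit. In every run, successful or not, the Kraus operator on the data is a multiple of a unitary determined by the outcomes.
\end{proposition}

\begin{proof}
The first register has $8a$ qubits, indexed by $u=(i,e,\sigma)$ with $0\le i<a$, $e\in\mB_4$ and $\sigma=\pm1$. By Lemma~\ref{lem:ladder}, we can cheaply and reliably put it in the state with weights $\tau^i$. The second register holds $\Psi_\xi$. Its qubits are indexed by $v=(j,\sigma')$ with $\sigma'=\pm1$, and have weights $\xi^j$.

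Choose signs $s(u,v)=\pm1$ with $\sum_{\sigma,\sigma'}s(u,v)=4d_{i,j,e}$ for all $i,j,e$. Apply the following Clifford gates:
\begin{itemize}
\item for each $u$, the operator $\sigma e$ on the data, controlled on the qubit $u$;
\item for each $v$ with $\sigma'=-1$, a $Z$ gate on the qubit $v$;
\item for each pair with $s(u,v)\ne\sigma\sigma'$, a controlled-$Z$ gate between $u$ and $v$.
\end{itemize}
On the register states $\ket\emptyset\ket\emptyset$, $\ket u\ket\emptyset$, $\ket\emptyset\ket v$ and $\ket u\ket v$, these act on the data by $I$, $\sigma e$, $\sigma'I$ and $s(u,v)e$, respectively.

Next, apply Lemma~\ref{lem:flip} to each of the $N=10a+2$ register qubits, and measure them all. We declare success if every flip is good and every qubit reads $0$. This applies the functional $2^{-g}(\Gamma\bra0+\bra1)$ to each qubit, so the Kraus operator on the data is
\[
\gamma\Big(I+\Gamma^{-2}\sum_u\tau^i\sigma e+\Gamma^{-2}\sum_v\xi^j\sigma'I+\Gamma^{-4}\sum_{u,v}\tau^i\xi^js(u,v)e\Big).
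\]
Here $\gamma$ equals $(\Gamma/2^g)^N$ divided by the norms of the two vectors \eqref{eq:weights}, so $\gamma=1-O(n^{-9})$. The two middle sums vanish on summing over $\sigma$ and $\sigma'$, and the last sum equals $4D$. The operator is therefore $\gamma(I+D/K)$, and success has probability $\gamma^2|I+D/K|^2=1-O(n^{-9})$.

For any other outcomes, the Kraus operator is a real linear combination of $\mB_4$, because the register states and the functionals applied to them are real. Hence it is a multiple of a unitary. If the first register could not be prepared, we leave the data untouched.
\end{proof}

It remains to bring a general target into the form required by Proposition~\ref{prop:circuit}. The parameter $s$ below will be needed in Section~\ref{sec:few}.

\begin{lemma}[Reduction to near-scalar points]\label{lem:reduction}
Let $U\in\HH_d$ be a unit vector, let $R$ be admissible for $(U,\sqrt\eps/2)$, and let $s\in\{1,2^{-n/2}\}$. There are a single-qubit Clifford$+T$ circuit $U_0$ of length $O(\log^4n)$, and points $D_1,\ldots,D_J\in s\Lambda$ with
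\[
|D_j|\le\tfrac12,\qquad|D_j^\bullet|\le(s^2R+1)\exp(O(\log^4n)),
\]
such that a mixture of the unitaries $U_0(K+D_j)/|K+D_j|$ is within diamond distance $\eps/2$ of $U$.
\end{lemma}

\begin{proof}
By (F1), there is a word $U_0\in\SU(2)$ of length $O(\log^4n)$ with $|U-U_0|\le1/(4K)$. The Hadamard and $T$ gates are proportional to $iX+iZ$ and $I-\tau\,iZ$. So $U_0$ is a positive multiple of a point of $\Lambda$ of height $\exp(O(\log^4n))$. Scaling this point by $s$ and by a power of $\tau$, we obtain $y\in s\Lambda$ with
\[
U_0=y/|y|,\qquad\tfrac1{150}\le|y|\le\tfrac1{50},\qquad|y^\bullet|\le s^2\exp(O(\log^4n)).
\]

Put $\delta:=\sqrt\eps/2$ and $z:=KU/|y|$. The $2d$ independent points of $B(R)$ span a sublattice, and $(z,0)$ lies in one of the parallelepipeds that they generate. Thus $z$ is a convex combination of points $x_j\in\Lambda_d$ with $(x_j-z,x_j^\bullet)\in8B(R)$. In particular,
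\[
|x_j-z|\le12,\qquad|x_j^\perp|\le8\delta,\qquad\langle U,x_j\rangle\ge50K-8\ge8,\qquad|x_j^\bullet|\le8R.
\]
By Lemma~\ref{lem:mixing}, a mixture of the $x_j/|x_j|$ is within $2\delta^2=\eps/2$ of $U$. Define $D_j:=y^\dagger x_j-K\in s\Lambda$, so that $x_j/|x_j|=U_0(K+D_j)/|K+D_j|$. Then $|D_j^\bullet|\le8R|y^\bullet|+K$, and
\[
|D_j|\le|y|\,|x_j-z|+K\,|U_0^\dagger U-I|\le\tfrac{12}{50}+\tfrac14<\tfrac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:post}]
Lemma~\ref{lem:admissible} provides an admissible $R=\eps^{-\kappa/2+o(1)}$ for $(U,\sqrt\eps/2)$. In setting $(i)$ we take $d=4$ and $R=12/\sqrt\eps$, uniformly in $U$. Put
\[
n:=\Big\lceil\frac{\log R}{\log(1+\sqrt2)}+\sqrt L\,\Big\rceil=(\kappa c+o(1))L,
\]
and apply Lemma~\ref{lem:reduction} with $s=1$. For small $\eps$ we have $|D_j^\bullet|\le\tau^{-n}\le\tau^{-a^2}/10$. Applying Lemma~\ref{lem:digits} to each coordinate with $k=a^2$, and dividing the exponents by $a$ with remainder, we see that $D_j$ has a $\xi$-expansion for $\xi:=\tau^a$.

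The protocol samples $j$ from the mixture in Lemma~\ref{lem:reduction}, prepares $\Psi_\xi$ by Lemma~\ref{lem:ladder} with $W=a^2=n+O(\sqrt n)$, runs Proposition~\ref{prop:circuit} for $D_j$, and applies $U_0$. If some stage fails, the data has undergone a known unitary. We then use (F1) to complete it to within $\eps/4$ of $U_0(K+D_j)/|K+D_j|$ in operator norm, and so to within $\eps/2$ in diamond norm. The total error is at most $\eps$, and the cost is at most
\[
\sqrt2\,n+O(\sqrt n\log n)+O(n^{-9}L^4)=(\sqrt2\,\kappa c+o(1))L.
\]

With post-selection, we use the second part of Lemma~\ref{lem:ladder} and reject every failed run. Given $j$, the acceptance probability is positive and independent of the input. We can therefore reweight the choice of $j$ so that the accepted runs form the desired mixture. Each accepted run uses at most $n+O(\sqrt n\log n)$ $T$ gates.
\end{proof}

\section{Lower bounds with post-selection}\label{sec:lower}

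We now complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:post}. As in the proof of \eqref{eq:bchk} in \cite{BCHK}, the worst-case target is a rotation barely distinguishable from the identity, and the obstruction is arithmetic. Throughout, put $\delta:=\sqrt{L\eps}$, and in setting $(i)$ take
\begin{equation}\label{eq:hard}
U=e^{i\theta Z},\qquad\sin\theta=4\delta.
\end{equation}

Fix a protocol, possibly post-selected, which approximates $U$ to error $\eps$. A \emph{run} $b$ is a complete record of its coin tosses and measurement outcomes. Let $\pi_b$ be the probability of the coin tosses in $b$, and let $A_{b,1},A_{b,2},\ldots$ be Kraus operators for the map obtained by following $b$ and projecting onto its outcomes. Then
\[
Q_b(y):=\sum_k|\langle y,A_{b,k}\rangle|^2
\]
is a positive semidefinite quadratic form on $\HH_4$ with $\tr Q_b\le1$. On the maximally mixed input, $b$ occurs with probability $\pi_b\tr Q_b$. We call $b$ \emph{accurate} if $Q_b(U)\ge(1-\delta^2)\tr Q_b>0$.

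\begin{lemma}\label{lem:accurate}
Conditioned on acceptance, a run is accurate with probability at least $1-1/L$.
\end{lemma}

\begin{proof}
Apply the protocol to half of a Bell pair. The normalized output has overlap $\sum_b\pi_bQ_b(U)/\sum_b\pi_b\tr Q_b$ with the ideal output, where $b$ ranges over accepted runs. This overlap is at least $1-\eps$. So the nonnegative variable $1-Q_b(U)/\tr Q_b$ has conditional mean at most $\eps$, and Markov's inequality applies.
\end{proof}

The archimedean estimate in the next proof is the argument used by Bravyi--Gosset \cite{BG} to bound overlaps between stabilizer states and magic states. We pair it with a matching divisibility by $\sqrt2$.

\begin{proposition}[Height of a run]\label{prop:height}
Suppose that a run uses $t$ $T$ gates, ends by measuring every qubit except the output, and has Kraus operator $A\ne0$. Then some nonzero multiple $B$ of $A$ has entries in $\Z[\omega]$ satisfying
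\[
|B_{uv}|\le1,\qquad|B_{uv}^\bullet|\le\tau^{-t}.
\]
\end{proposition}

\begin{proof}
The $T$ gate is proportional to $\sum_{x\in\{0,1\}}\tau^x(-iZ)^x$. Replace each $T$ gate in the run with the gate $-iZ$, controlled on a new qubit in the state $\ket+$, and feed in half of a Bell pair. This is a post-selected Clifford circuit. By (F3), it leaves the $t$ new qubits, the output, and the other half of the pair in a multiple of a state $\sum_{(x,u,v)\in V}f(x,u,v)\ket{x,u,v}$. The nonempty fibres $V_{uv}:=\{x\in\F_2^t:(x,u,v)\in V\}$ are affine spaces of a common dimension $k$. Writing $|x|$ for the Hamming weight, $A$ is proportional to the matrix
\[
B_{uv}:=2^{-k/2}\sum_{x\in V_{uv}}f(x,u,v)\,\tau^{|x|}.
\]

An affine space of dimension $k$ is parametrized by some $k$ of its coordinates. Hence the sum of $\tau^{|x|}$ over it is at most $(1+\tau)^k=2^{k/2}$, which gives $|B_{uv}|\le1$. We also have $|\tau^\bullet|^{|x|}=\tau^{-t}\tau^{|x+\mathbf 1|}$, where $\mathbf 1=(1,\ldots,1)$. The same estimate for $V_{uv}+\mathbf 1$ thus gives $|B_{uv}^\bullet|\le\tau^{-t}$.

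For integrality, we use $\tau=1-\sqrt2\,\tau$ to write $\tau^{|x|}=\prod_j(1-\sqrt2\,\tau x_j)$. Expanding the product,
\begin{equation}\label{eq:gauss}
2^{k/2}B_{uv}=\sum_{S\subset\{1,\ldots,t\}}(-\sqrt2\,\tau)^{|S|}G_S,\qquad G_S:=\sum_{\substack{x\in V_{uv}\\x_j=1\ \forall j\in S}}f(x,u,v).
\end{equation}
The sum $G_S\in\Z[i]$ is either empty, or taken over an affine space $V'$ of dimension $k'\ge k-|S|$. Suppress $u,v$ from the notation. By the shape of $f$, for each direction $z$ of $V'$, the function $x\mapsto f(x+z)\overline{f(x)}$ is a constant times a character which depends linearly on $z$. The directions for which this function is constant on $V'$ form a group $V_0$, and the constants form a character of $V_0$. Expanding $|G_S|^2$, we find that it equals $0$ or $2^{k'}|V_0|$. So $G_S$ is divisible by $(1+i)^{k'}$, which is an associate of $\sqrt2^{\,k'}$ in $\Z[\omega]$. Every term of the first sum in \eqref{eq:gauss} is therefore divisible by $\sqrt2^{\,k}$.
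\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:post}]
Since $\mT\ge\mT_{\post}$, it is enough to treat $\mT_{\post}$. Measuring all qubits other than the output at the end changes neither the map nor the cost, so we may assume that Proposition~\ref{prop:height} applies to every run of positive probability.

Take an accurate run with $t$ $T$ gates, and let $B$ be the resulting matrix. Its coordinates in the basis $\mB_4$ lie in $\frac12\Z[\omega]$, so $2\sqrt2\,B=x+ix'$ for some $x,x'\in\Lambda$. Multiplying $B$ by $i$ if necessary, we may assume that $|x|\ge|x'|$; then $x\ne0$. We have
\[
|x|^2+|x'|^2=8|B|^2\ll1,\qquad|x^\bullet|^2+|x'^\bullet|^2=8|B^\bullet|^2\ll\tau^{-2t},
\]
so $h(x)\ll\tau^{-t}$. Accuracy means that $|x^\perp|^2+|x'^\perp|^2\le\delta^2(|x|^2+|x'|^2)$, and hence $|x^\perp|\le2\delta|x|$. Lemma~\ref{lem:large-height}, with $2\delta$ in place of $\delta$, now gives
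\[
(1+\sqrt2)^t\gg h(x)\ge\delta^{-\kappa+o(1)}=\eps^{-\kappa/2+o(1)}.
\]
Thus $t\ge(\kappa c-o(1))L$ in every accurate run, and Lemma~\ref{lem:accurate} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
Up to phase, the gate is $e^{i\theta Z}$ with $\theta=-\varphi/2$, and $\tan\theta$ is algebraic. If $\tan\theta\in\Q(\sqrt2)$, then $e^{2i\theta}$ is a root of unity in $\Q(\omega)$, which forces $\varphi\in\frac\pi4\Z$. So the gate is $2$-generic by Lemma~\ref{lem:generic}, and Theorem~\ref{thm:main} applies with $\kappa=\frac12$.
\end{proof}

\section{Synthesis with few measurements}\label{sec:few}

Finally, we turn to Theorem~\ref{thm:few}.

\subsection{The upper bound}
We keep the notation of Section~\ref{sec:upper}. The only stage there which needs many measurements is the preparation of $\Psi_\xi$, so we look for a better value of $\xi$. Call an element of $\Z[\sqrt2]$ \emph{odd} if it is not divisible by $\sqrt2$, and recall that $\Z[\sqrt2]/(\sqrt2)=\F_2$. The parity pattern in the next proof is standard in exact synthesis \cite{GS}.

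\begin{lemma}[A dyadic base]\label{lem:dyadic}
For large $n$, there is $\xi\in[-1,1]$ with the following properties.
\begin{itemize}
\item[$(i)$.] The state $\Psi_\xi$ can be prepared reliably, using at most $2n+O(\sqrt n\log n)$ $T$ gates and $O(\sqrt n\log n)$ measurements.
\item[$(ii)$.] Every $D\in2^{-n/2}\Lambda$ with $|D|\le\frac12$ and $|D^\bullet|\le2^{\sqrt n}$ has a $\xi$-expansion.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that for each $k\ge1$, a single-qubit circuit with $k$ $T$ gates prepares a state with Bloch vector $2^{-k/2}(p,q,r)$, where $p,q,r\in\Z[\sqrt2]$ and exactly two of them are odd. For $k=1$, take $T\ket+$. For the inductive step, permute the coordinates by a Clifford gate so that $q$ is the even one. Applying $T$ then gives $2^{-(k+1)/2}(p-q,\,p+q,\,\sqrt2\,r)$, which proves the claim. Taking $k=a$ and permuting once more, we obtain a circuit $C$ with $a$ $T$ gates such that
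\[
\xi:=\bra0C^\dagger ZC\ket0=2^{-a/2}r,\qquad r\text{ odd}.
\]
From $p^2+q^2+r^2=2^a$ and its conjugate, we get $|\xi|,|\xi^\bullet|\le1$.

For $(i)$, start from the state with all weights $1$ (Lemma~\ref{lem:ladder} with $W=0$). For each $l=1,\ldots,a$, prepare an ancilla in the state $C\ket0$, apply a controlled-$Z$ gate between it and every qubit $(j,\sigma')$ with $j\ge l$, undo $C$, and measure the ancilla. Outcome $0$ multiplies the weights with $j\ge l$ by $\xi$, and it is certain when the register is in the state $\ket\emptyset$. So with probability $1-O(n^{-9})$ we obtain $\Psi_\xi$, at the price of $2a^2=2n+O(\sqrt n)$ further $T$ gates and $a$ further measurements.

For $(ii)$, note that every class in $\Lambda/2^{a/2}\Lambda$ has a representative of size $O(2^{a/2})$ in both embeddings. Multiplication by a power of $\tau$ permutes the classes, so every class also has a representative $E$ with
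\begin{equation}\label{eq:representative}
|E|\le\frac1{2a},\qquad|E^\bullet|\ll a2^a.
\end{equation}
Put $F_a:=D\in2^{-a^2/2}\Lambda$. Given $F_j\in2^{-aj/2}\Lambda$ with $j\ge1$, we use that $r$ is odd to choose $E_j$ obeying \eqref{eq:representative} and
\[
r^jE_j\equiv2^{aj/2}F_j\pmod{2^{a/2}\Lambda}.
\]
Then $F_{j-1}:=F_j-\xi^jE_j$ lies in $2^{-a(j-1)/2}\Lambda$. Setting $E_0:=F_0\in\Lambda$, we have $D=\sum_{j=0}^a\xi^jE_j$. Since $|\xi|,|\xi^\bullet|\le1$, it follows that $|E_0|\le1$ and $|E_0^\bullet|\ll a^22^a$. As $1/\tau>2$, Lemma~\ref{lem:digits} applies with $k=a$ to every coordinate of every $E_j$, and yields \eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:few}]
Take $R=\eps^{-\kappa/2+o(1)}$ as in Section~\ref{sec:upper}, put $n:=\lceil\log_2R\rceil$, and apply Lemma~\ref{lem:reduction} with $s=2^{-n/2}$. Since $s^2R\le1$, the points $D_j$ satisfy the hypotheses of Lemma~\ref{lem:dyadic}.$(ii)$ for small $\eps$. Run the protocol of Section~\ref{sec:upper} with the new value of $\xi$, preparing $\Psi_\xi$ by Lemma~\ref{lem:dyadic}.$(i)$. Every run makes $O(\sqrt L\log L)$ measurements, which is at most $m$ for small $\eps$. The cost is at most $2n+O(\sqrt n\log n)=(\kappa+o(1))L$.
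\end{proof}

\subsection{The lower bound}
We return to the notation of Section~\ref{sec:lower}. We can no longer afford to measure the discarded qubits, so a run may have several Kraus operators, and we work with the form $Q_b$ itself.

\begin{lemma}[A gap for small values]\label{lem:gap}
Let $b$ be a run with $t$ $T$ gates and $\mu$ measurements, and let $y\in\Lambda$. Then either $Q_b(y)=0$, or
\[
Q_b(y)\,|y^\bullet|^2\ge2^{-t-2\mu-4}.
\]
\end{lemma}

\begin{proof}
Copy each measured qubit to a new ancilla with a CNOT, and postpone its measurement. The map $\Phi$ of the run then consists of adding ancillas in the state $\ket0$, applying a unitary circuit $C$ with $t$ $T$ gates, applying a projector $\Pi$ onto a basis state of $\mu$ qubits, and tracing out everything except the output. We have
\[
Q_b(y)=\frac18\sum_{P\in\{I,X,Y,Z\}}\tr\big(yPy^\dagger\,\Phi(P)\big),
\]
and $yPy^\dagger$ is a $\Z[\sqrt2]$-combination of Hermitian Pauli matrices $P'$. Moreover,
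\[
\tr(P'\Phi(P))=\tr\big(C^\dagger(P'\otimes\Pi)C\cdot(P\otimes\ket{0\cdots0}\bra{0\cdots0})\big).
\]
Here $2^\mu\Pi$ is an integer combination of Hermitian Pauli operators. Conjugation by a Clifford gate permutes these operators up to sign, and conjugation by $T$ acts on them through a matrix over $2^{-1/2}\Z[\sqrt2]$. The trace of each of them against $P\otimes\ket{0\cdots0}\bra{0\cdots0}$ is $0$ or $\pm2$. Hence
\[
2^{\mu+2+t/2}\,Q_b(y)\in\Z[\sqrt2].
\]
Write $C$ in terms of Hadamard, $T^2$, CNOT and $T$ gates, so that it has entries in $\Q(\omega)$. Then $Q_b(y)^\bullet$ is the value at $y^\bullet$ of the form attached to the unitary $C^\bullet$. That form also has trace at most $1$, so $0\le Q_b(y)^\bullet\le|y^\bullet|^2$. The claim follows from \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:few}]
Let $b$ be an accurate run with $t$ $T$ gates and $\mu$ measurements, and write $Q:=Q_b$ and $p:=\tr Q\in(0,1]$. Then $\sqrt Q$ is a seminorm, and
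\begin{equation}\label{eq:accurate}
(1-\delta^2)p\le Q(U)\le p,\qquad Q(y^\perp)\le\delta^2p\,|y|^2\quad\text{for all }y\in\HH_4.
\end{equation}
We claim that
\begin{equation}\label{eq:tradeoff}
t+2\mu\ge(\kappa-o(1))L.
\end{equation}

In setting $(i)$, take $y:=iZ$, so that $\langle U,y\rangle=4\delta$ by \eqref{eq:hard}. By \eqref{eq:accurate} and the triangle inequality, $0<Q(y)\le25\delta^2$ for small $\eps$. Lemma~\ref{lem:gap} then gives \eqref{eq:tradeoff}.

In setting $(ii)$, let $R=\delta^{-(1-1/d)+o(1)}$ be admissible for $(U,\delta)$. Among the corresponding lattice points, choose $x_1,\ldots,x_d$ which form a basis of $\HH_d$. Define $y_1,\ldots,y_d\in\Lambda_d$ by
\[
\langle y_j,z\rangle=\det(x_1,\ldots,x_{j-1},z,x_{j+1},\ldots,x_d)\qquad\text{for all }z\in\HH_d.
\]
These also form a basis of $\HH_d$. Since $Q(U)>0$, one of them, say $y$, has $Q(y)>0$. Each $x_i$ has a component of size at most $1$ along $U$, and at most $\delta$ orthogonal to it. Expanding the determinant gives
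\[
|\langle U,y\rangle|\ll\delta^{d-1},\qquad|y|\ll\delta^{d-2},\qquad|y^\bullet|\le R^{d-1}.
\]
By \eqref{eq:accurate} we have $Q(y)\ll\delta^{2(d-1)}$, so Lemma~\ref{lem:gap} yields
\[
2^{-t-2\mu}\ll(\delta R)^{2(d-1)}=\delta^{2(1-1/d)+o(1)}=\eps^{\kappa+o(1)}.
\]
This proves \eqref{eq:tradeoff}. Taking expectations and using Lemma~\ref{lem:accurate}, the cost is at least $(\kappa-o(1))L-2m=(\kappa-o(1))L$.
\end{proof}

\end{document}
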